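\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title{Corner terms in the entropy of dimer models\\ \&\\ the Fradkin--Moore formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dimer model on the honeycomb lattice with isoradial weights, and on
the square lattice with uniform weights. We show that the mutual information between
the configurations along two segments of length of order $L$, meeting at an angle
$\gamma$, is asymptotic to
$\frac1{24}\big(1+\frac\pi\gamma+\frac{\pi}{2\pi-\gamma}\big)\log L$. The segments
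follow the dual triangular lattice in the first case, and the diagonals in the second.
We deduce that, up to $o(\log L)$, the entanglement entropy of a polygon in the
Rokhsar--Kivelson quantum dimer state is a linear term plus
$-\frac{(\pi-\gamma)^2}{12\gamma(2\pi-\gamma)}\log L$ for each corner. This is the
corner term predicted by Fradkin and Moore in 2006.
\end{abstract}

\section{Introduction}

\subsection{Information along polygonal lines}

\subsubsection{Dimer models}

A {\bf dimer configuration} of a graph is a perfect matching. When edges carry
positive weights, a configuration is given a probability proportional to the product
of the weights of its edges. We work with two bipartite graphs.
\begin{itemize}
\item[(H)] Take a triangle with no obtuse angle, with side lengths
$\nu_1,\nu_2,\nu_3$ and opposite angles $\theta_1,\theta_2,\theta_3$. Let
$\mathbb T$ be the triangular lattice it generates. The graph is the honeycomb lattice
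dual to $\mathbb T$, and the weight of an edge is the length of the edge of
$\mathbb T$ that it crosses.
\item[(S)] The graph is $\ZZ^2$, and all weights are equal.
\end{itemize}
Both are isoradial graphs with critical weights in the sense of \cite{K02}. We denote
by $\mu$ the Gibbs measure in the plane obtained as the limit of large tori
\cite{K97,KOS}.

\subsubsection{Contours}

In case (H), {\bf nodes} are the vertices of $\mathbb T$, and a {\bf side} is a
segment joining two nodes along a line of $\mathbb T$. The {\bf sites} of a side
$\sigma$ are the midpoints of its edges. We set $\eta_x=1$ if a dimer crosses $\sigma$
at the site $x$, and $\eta_x=0$ otherwise. If $\sigma$ is made of edges of type $j$,
we let $\theta_\sigma=\theta_j$ and $\nu_\sigma=\nu_j$.

In case (S), nodes are the black vertices, and a side is a segment of slope $\pm1$
joining two nodes. Its sites are the nodes in its interior. We set $\eta_x=1$ if $x$
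is matched to a vertex above the side, and $\eta_x=0$ otherwise. We let
$\theta_\sigma=\pi/2$ and $\nu_\sigma=\sqrt2$.

A {\bf contour} $\Sigma$ is a finite union of disjoint simple polygonal lines, open or
closed, made of sides. A {\bf corner} $v$ is a common end of two sides. Its angle is
denoted by $\gamma_v\in(0,2\pi)$, and $\gamma_v=\pi$ is allowed. We put the origin at
a node, so that $L\Sigma$ is a contour for every integer $L\ge1$.

\subsubsection{Statement of result}

We write $H$ for the Shannon entropy and $I$ for the mutual information, with natural
logarithms. The {\bf total correlation} of discrete random variables is
\[
\T(Y_1,\dots,Y_p)=H(Y_1)+\dots+H(Y_p)-H(Y_1,\dots,Y_p).
\]
It is nonnegative, it equals $I(Y_1;Y_2)$ when $p=2$, and it does not increase when
each $Y_i$ is replaced by a function of $Y_i$. Let $\eta^\sigma$ be the configuration
on the sites of $L\sigma$.

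\begin{thm}\label{thm:info}
For every contour $\Sigma$, as $L\to\infty$,
\[
\T\big((\eta^\sigma)_\sigma\big)=\sum_{\text{corners }v}\iota(\gamma_v)\,\log L+o(\log L),
\qquad
\iota(\gamma)=\frac1{24}\Big(1+\frac{\pi}{\gamma}+\frac{\pi}{2\pi-\gamma}\Big).
\]
\end{thm}

\noindent$\bullet$ The height function converges to a Gaussian free field
\cite{K01,dT}, and $\iota(\gamma)$ is the information per unit of logarithmic scale
shared by two half-lines of this field. Convergence in law gives no upper bound on
mutual information, because the microscopic configuration might know more than the
limiting field does. The main part of the proof shows that this excess is $o(\log L)$.

\medskip\noindent$\bullet$ The value $\iota(\pi)=1/8$ concerns a single line. It agrees
with the predictions of \cite{AR,St} for the XX spin chain.

\subsection{The case of quantum dimers}

\subsubsection{Rokhsar--Kivelson state}

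On a finite graph, the {\bf Rokhsar--Kivelson state} is
$\sum_M\sqrt{\mu(M)}\,|M\rangle$, where dimer configurations $M$ form an orthonormal
basis. It is a ground state of the quantum dimer model \cite{RK,MSC}.

Let $\Omega$ be a bounded region whose boundary is a contour. Cut every edge into two
halves, and let $\mathsf a$ and $\mathsf b$ be the configurations of the half-edges
inside and outside $\Omega$. In the whole plane, the state is the unit vector
$\sqrt{\mu(\mathsf a\,|\,\mathsf b)}$ of $\ell^2\otimes L^2(\mu)$. Its
{\bf reduced density matrix} and {\bf entanglement entropy} are
\[
\rho_\Omega(\mathsf a,\mathsf a')
=\EE\sqrt{\mu(\mathsf a\,|\,\mathsf b)\,\mu(\mathsf a'\,|\,\mathsf b)},
\qquad
\mathcal S(\Omega)=-\operatorname{Tr}\rho_\Omega\log\rho_\Omega .
\]

\subsubsection{The prediction of Fradkin and Moore}

Fradkin and Moore \cite{FM} considered quantum states built in this way from a
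conformally invariant model, the quantum dimer model being their first example. They
combined the replica method with the formula of Cardy and Peschel \cite{CP}, and
predicted that each corner adds a universal multiple of $\log L$ to the entanglement
entropy. For a rectangle and central charge $1$, the total is $-\frac19\log L$.

The analogous prediction for a straight cut across a strip was confirmed numerically in
\cite{ZBM,SMP}. On the other hand, the numerical results of \cite{ZBM} show that the
replica argument gives a wrong answer for the Ising model, so it cannot be taken for
granted. Corner terms have been proved for determinants of discrete Laplacians
\cite{K00,IK,Gr}, and thus for dimer partition functions with special boundary
conditions. The entanglement entropy is instead an average over a random boundary
condition which is rough on all scales. We know of no earlier proof of the corner term
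for a critical dimer state.

\subsubsection{Statement of result}

Let $\mathfrak h(\theta)$ be the entropy per site of the discrete sine process of
density $\theta/\pi$.

\begin{thm}\label{thm:FM}
Let $\Omega$ be a bounded region whose boundary is a contour. As $L\to\infty$,
\[
\mathcal S(L\Omega)=L\sum_{\text{sides }\sigma}\frac{|\sigma|}{\nu_\sigma}\,\mathfrak h(\theta_\sigma)
-\sum_{\text{corners }v}\frac{(\pi-\gamma_v)^2}{12\,\gamma_v(2\pi-\gamma_v)}\,\log L+o(\log L).
\]
\end{thm}

\noindent$\bullet$ The coefficient of $\log L$ is the one predicted in \cite{FM}. It is
$-1/9$ for a rectangle, $-1/5$ for an equilateral triangle and $-1/16$ for a regular
hexagon. Every angle in $(0,2\pi)$ occurs for some choice of weights in case (H).

\medskip\noindent$\bullet$ The remainder is expected to be bounded \cite{FM}; we prove
only that it is $o(\log L)$. Our proof uses the fact that each side carries a sine
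process, so it does not cover cuts of $\ZZ^2$ parallel to the axes.

\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:kernel}: the correlation kernel along a contour, and the
Gaussian limit.
\item Section \ref{sec:det}: bounds on mutual information for determinantal processes
with a non-Hermitian kernel.
\item Section \ref{sec:suff}: a side acts on the other sides through its logarithmic
potential.
\item Sections \ref{sec:proof1} and \ref{sec:proof2}: proofs of Theorems
\ref{thm:info} and \ref{thm:FM}.
\end{itemize}

\section{Dimers along a contour}\label{sec:kernel}

From here on $\ell=\log L$ is large, and $c,C$ are positive constants depending only on
the model and on $\Sigma$. Sides and sites are those of $L\Sigma$. Once a side is
chosen, we drop the index of $\theta$ and $\nu$, number its sites by
$J=\{1,\dots,n\}$, and set $\tilde\eta_x=\eta_x-\theta/\pi$. We denote by $d(x,y)$ one
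plus the distance between two sites. A configuration is identified with its set of
occupied sites.

\subsection{Correlation kernel}

Fix a side $\sigma$. Choose a basis of the colour-preserving translations whose first
vector is the step along $\sigma$. The Kasteleyn matrix $\mathsf K$ then has Fourier
symbol $P(z,w)=A(z)+B(z)w$, where, for $\sigma$ of type $1$ in case (H),
\[
\text{(H)}\quad A=\nu_1,\ B=\nu_2+\nu_3z;\qquad\qquad
\text{(S)}\quad A=1+z,\ B=1-z .
\]
The entries of $\mathsf K^{-1}$ are the coefficients
\begin{equation}\label{eq:kappa}
\kappa(u)=\frac1{(2\pi i)^2}\oint\!\!\oint_{|z|=|w|=1}\frac{z^{u_1}w^{u_2}}{P(z,w)}\frac{dz\,dw}{zw},
\end{equation}
where $u\in\ZZ^2$ is the position of the white vertex relative to the black one. By
\cite{K97,KOS}, distinct edges $w_ib_i$ are all present with probability
$\prod_i\mathsf K(w_i,b_i)\det\mathsf K^{-1}(b_i,w_j)$.

Each $\eta_x$ is the sum of the indicators of the edges which contribute to $A$ at one
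black vertex $b_x$. By multilinearity, the configuration on the whole contour is
determinantal, with kernel
$K(x,y)=\sum_w\mathsf K(w,b_x)\mathsf K^{-1}(b_y,w)$, the sum being over these edges.

Put $\lambda=-B/A$. On the unit circle, $|\lambda|<1$ on an arc $\mathcal I$ of length
$2\theta$, centred at $-1$ in case (H) and at $1$ in case (S). At the ends of
$\mathcal I$, the derivative of $|\lambda|$ along the circle is nonzero. Let $(x,j)$,
$j\ge0$, be the translate of $x$ by $j$ times the second basis vector. Integrating in
$w$ gives
\begin{equation}\label{eq:rows}
\begin{split}
K((x,0),(y,j))&=\int_{\mathcal I}e^{ip(x-y)}\lambda(e^{ip})^j\,\frac{dp}{2\pi},\\
K((y,j),(x,0))&=\mathbf 1_{\{j=0,\,x=y\}}-\int_{\mathcal I^c}e^{iq(y-x)}\lambda(e^{iq})^{-j}\,\frac{dq}{2\pi}.
\end{split}
\end{equation}
In case (H) we conjugate $K$ by the signs $(-1)^x$ on each side, which does not change
the process. The restriction of $K$ to a side is then the {\bf sine kernel}
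\[
S(x,y)=\frac{\sin\theta(x-y)}{\pi(x-y)} .
\]
Let $K^0$ be obtained from $K$ by erasing the entries between different sides. It is
Hermitian and $0\le K^0\le1$.

\begin{lem}\label{lem:var}
For $f:\ZZ\to\RR$ finitely supported, let $X_j(f)=\sum_xf(x)\tilde\eta_{(x,j)}$. Then
\[
\EE X_0(f)^2\le C\|f\|_2\|\nabla f\|_2,\qquad
\EE\big(X_0(f)-X_j(f)\big)^2\le Cj\|\nabla f\|_2^2 .
\]
If $f$ is the indicator of $k$ consecutive sites, then $\EE X_0(f)^2\le C\log(2k)$.
\end{lem}

\begin{proof}
By (\ref{eq:rows}),
\[
\EE X_0(f)X_j(f)=\int_{\mathcal I}\int_{\mathcal I^c}|\hat f(p-q)|^2
\Big(\frac{\lambda(e^{ip})}{\lambda(e^{iq})}\Big)^j\frac{dq\,dp}{4\pi^2}.
\]
For $t\in[-\pi,\pi]$, the pairs with $p-q=t$ modulo $2\pi$ have measure at most $|t|$.
On them, the ratio has modulus at most $1$ and is within $C|t|$ of $1$. The two
expectations in the statement are therefore at most $C\int|\hat f(t)|^2|t|\,dt$ and
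$Cj\int|\hat f(t)|^2t^2dt$. The three bounds follow.
\end{proof}

\subsection{Entries between different sides}

The asymptotic formula of \cite{K02} writes $\mathsf K^{-1}$ as a sum of two
oscillating Cauchy kernels and an error term. We need an exact decomposition of this
kind, with holomorphic amplitudes.

\begin{lem}\label{lem:analytic}
There is $c_0>0$ with the following property. For every site $y$ not on $\sigma$, there
are entire functions $\phi_1,\phi_2$ such that, for all $x\in J$,
\[
K(x,y)=e^{i\theta x}\phi_1(x)-e^{-i\theta x}\phi_2(x),
\]
and $|\phi_1(z)|+|\phi_2(z)|\le C/d(x,y)$ whenever $|z-x|\le c_0\,d(x,y)+4$. The same
holds for $K(y,x)$.
\end{lem}

\begin{proof}
Apart from the signs above, each entry is a combination with bounded coefficients of at
most two numbers $\kappa(u)$, with $u=\pm(x,0)+u_y$. Up to a sign and a bounded error,
$u$ is the vector from $y$ to $x$. Two sides are disjoint or share only one end. Hence
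there is a vector $\mathbf v$, independent of $L$, such that
$\mathbf v\cdot u\ge c\,d(x,y)-C$ for all $x,y$ on these two sides.

Let $\zeta$ be an end of $\mathcal I$. The map
$z\mapsto(\log|z|,\log|\lambda(z)|)$ is a local diffeomorphism at $\zeta$. For
$0\le\tau\le\tau_0$, with $\tau_0$ small, let $\zeta_\tau$ be the preimage of
$-\tau\mathbf v$. Let $\kappa_\tau(u)$ be the integral (\ref{eq:kappa}) taken over
$|z|=|\zeta_\tau|$, $|w|=|\lambda(\zeta_\tau)|$. Taking the residue in $w$ gives
\[
\kappa_\tau(u)=\pm\frac1{2\pi i}\int_{\bar\zeta_\tau}^{\zeta_\tau}
z^{u_1}\lambda(z)^{u_2}\frac{dz}{zA(z)} .
\]
The path is the arc of $|z|=|\zeta_\tau|$ on which $|\lambda|<|\lambda(\zeta_\tau)|$ if
$u_2\ge1$, and the other arc if $u_2\le0$. In both cases the integrand is holomorphic
near the path. By Cauchy's theorem, $\kappa(u)-\kappa_{\tau_0}(u)$ is the sum of an
integral along $\tau\mapsto\zeta_\tau$ and of its complex conjugate. With the signs
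included, these two terms have the form
\[
e^{\pm i\theta x}\int_0^{\tau_0}e^{-\tau\mathbf v\cdot u+ixa(\tau)}\,b(\tau)\,d\tau ,
\]
where $a$ is real, $|a(\tau)|\le C\tau$, $|b(\tau)|\le C$, and $a,b$ do not depend on
$x$. The integral is an entire function of $x$. Replacing $x$ by $z$ multiplies the
modulus of the integrand by at most $e^{C\tau|z-x|}$. So for $c_0$ small, the integral
is bounded by $C\int_0^{\tau_0}e^{-c\tau d(x,y)/2}d\tau\le C/d(x,y)$ on the required
disc.

On the torus defining $\kappa_{\tau_0}$, the polynomial $P$ has two transversal zeros,
so $1/P$ is integrable. Thus
$\kappa_{\tau_0}(u)=e^{-\tau_0\mathbf v\cdot u}\int_{-\pi}^\pi e^{ipx}b_0(p)\,dp$ with
$\int|b_0|\le C$. Multiply this by $e^{-i\theta x}$, and by $e^{i\pi x}$ in case (H).
The result is entire and bounded at $z$ by $Ce^{-c\tau_0d(x,y)+C|z-x|}$. We add it to
$\phi_1$, decreasing $c_0$ if needed.
\end{proof}

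For an operator $R$ and $0<s\le1$, let $[R]_s$ be the sum of the $s$-th powers of its
singular values. This quantity is subadditive \cite{Mc}, and $[R]_1$ is the trace norm.

\begin{lem}\label{lem:schatten}
\begin{enumerate}
\item Suppose $k(z,y)$ is holomorphic in $|z-z_0|\le2r$, with $|k(z,y)|\le m(y)$ and
$\sum_ym(y)^2\le C/r$. Let $\pi_0$ be a measure of mass at most $Cr$ on $|z-z_0|\le r$.
Then the operator $k:\ell^2\to L^2(\pi_0)$ satisfies $[k]_s\le C/s$.
\item We have $[K-K^0]_1\le C\ell$. Let $v$ be an end of a side and
$1\le e^a<e^b\le cL$. On the sites whose distance to $v$ lies in $[e^a,e^b]$, we have
$[K-K^0]_1\le C(1+b-a)$.
\item Let $1\le r\le cL$. If the sites of $E_1$ are within distance $r$ of $v$, and
those of $E_2$ are at distance at least $2r$ from $v$, then
$[K_{E_1E_2}]_s+[K_{E_2E_1}]_s\le C/s$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The $i$-th term of the Taylor series at $z_0$ has rank one and norm at most
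$C2^{-i}$.

2. Cover the sites of a side by discs centred at sites $x$, with radius
$r=c\,(1+\text{distance from $x$ to the ends of the side})$. This takes $O(\ell)$ discs,
or $O(1+b-a)$ discs for the annulus. For $y$ on another side we have $d(x,y)\ge cr$,
so $\sum_yd(x,y)^{-2}\le C/r$. Apply point 1 and Lemma \ref{lem:analytic} in each disc.

3. The set $E_1$ is covered by $O(1)$ discs of radius $cr$. Apply point 1, using Lemma
\ref{lem:analytic} for pairs of sites on different sides, and the formula for $S$ for
pairs on the same side.
\end{proof}

\subsection{Gaussian limit near a corner}

The {\bf height function} $h$ lives on the faces of the graph. Its increment across an
edge is, up to a sign fixed by the colours, the centred indicator of that edge. We use
the following theorem, which extends \cite{K01}.

\begin{thm}[{\cite[Theorem 1]{dT}}]\label{thm:gff}
Consider a periodic bipartite isoradial graph with critical weights. For $\varphi$
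smooth, compactly supported and of mean zero, put
$h_r(\varphi)=r^{-2}\sum_{f}\operatorname{area}(f)\,\varphi(f/r)\,h(f)$. As
$r\to\infty$, the finite-dimensional laws of $h_r$ under $\mu$ converge to those of the
centred Gaussian field with covariance $-\frac1{2\pi^2}\log|x-y|$.
\end{thm}

Extend a side to a half-line from one of its ends, and set
\[
t_x=\log\big(\nu(x-\tfrac12)\big),\qquad X(g)=\sum_{x\ge1}g(t_x)\,\tilde\eta_x .
\]

\begin{prop}\label{prop:clt}
Let $X,X'$ correspond to the two half-lines at a corner of angle $\gamma$. For real,
Lipschitz, compactly supported $g$, the variables $X(g(\cdot-a))$ and $X'(g(\cdot-a))$
converge jointly in law, as $a\to\infty$, to centred Gaussian variables
$\mathcal X(g)$ and $\pm\mathcal X'(g)$. The families $\mathcal X,\mathcal X'$ have the
same law, and
\[
\EE\,\mathcal X(g)\mathcal X(f)=c\int\hat g\,\bar{\hat f}\;k\coth(\pi k)\,dk,\qquad
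\EE\,\mathcal X(g)\mathcal X'(f)=c\int\hat g\,\bar{\hat f}\;k\coth(\pi k)\,\chi(k)\,dk,
\]
with the same constant $c$, where $\chi(k)=\cosh((\pi-\gamma)k)/\cosh(\pi k)$.
\end{prop}

\begin{proof}
By the first bound of Lemma \ref{lem:var} we may assume that $g$ is smooth. Put
$r=e^a$, $F(s)=g(\log s)$ and $F_r(x)=F(\nu(x-\frac12)/r)$. Take a smooth probability
density $b$ supported in $(0,\delta)$, and let
$\bar X=\sum_jr^{-1}b(j/r)X_j(F_r)$. By Lemma \ref{lem:var},
$\limsup_r\EE(\bar X-X_0(F_r))^2=O(\delta)$.

The variables $\tilde\eta_{(x,j)}$ are, up to a common sign, the increments of $h$ along
the rows. Summation by parts therefore gives $\bar X=h_r(\varphi)+o(1)$ in probability.
Here $\varphi$ is the density of the image of $\pm F'(s)\,b(u)\,ds\,du$ under
$(s,u)\mapsto s\mathbf e+u\mathbf e_2$, where $\mathbf e$ is the direction of the
half-line and $\mathbf e_2$ is the second basis vector. To control the error, normalize
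$h$ at the corner, so that $\EE|h|=O(\sqrt{\log r})$ on the relevant faces by Lemma
\ref{lem:var}. In case (S) the rows contain only half of the faces. Neighbouring heights
differ by centred edge indicators, so the law of large numbers lets us pass to all
faces.

Apply Theorem \ref{thm:gff} to both half-lines, and then let $\delta\to0$. The limit of
$X(g(\cdot-a))$ is the integral of the Gaussian field at $e^t\mathbf e$ against
$\pm g'(t)\,dt$. Finally,
\[
-\tfrac1{2\pi}\log|e^t-e^{t'+i\gamma}|
=-\tfrac1{4\pi}\log\big(2\cosh(t-t')-2\cos\gamma\big)-\tfrac{t+t'}{4\pi}.
\]
The last term does not contribute, since $\int g'=0$. For $k\neq0$, the Fourier
transform of the first term is
$\frac1{2\pi}\sum_{j\in\ZZ}\frac{\cos j\gamma}{k^2+j^2}
=\frac{\cosh((\pi-\gamma)k)}{2k\sinh\pi k}$. Using this with the angles $0$ and $\gamma$
gives the two covariances.
\end{proof}

\section{Determinants and mutual information}\label{sec:det}

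\subsection{Expansions in product form}

A channel of rank $r$ carries information at most $\log r$. The next lemma is an
approximate form of this well-known fact.

\begin{lem}\label{lem:rank}
Let $\eta,\xi$ take finitely many values. Suppose that
$\PP(\eta,\xi)=\sum_af_a(\eta)g_a(\xi)$, a finite sum of products of complex functions,
and put $w_a=\|f_a\|_1\|g_a\|_1$. Then for $0<s\le\frac12$,
\[
I(\eta;\xi)\le2\log\sum_aw_a^s+6 .
\]
\end{lem}

\begin{proof}
Let $W=\sum w_a^s$. Since $\sum w_a\ge1$, we have $W\ge1$. For an integer $t\ge1$, keep
the terms with $w_a^{1-s}>2^{-t}/W$. The other terms have total norm at most $2^{-t}$.
Each kept term has $w_a^s>2^{-t}/W$, so the kept functions $g_a$ span a space $V$ of
dimension at most $2^tW^2$.

Let $(v_i)$ be an Auerbach basis of $V$ for the $\ell^1$ norm: $\|v_i\|_1=1$, and the
coordinates of any vector are bounded by its norm. A best approximation of
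$\PP(\cdot\,|\,\eta)$ in $V$ has norm at most $2$. It is thus bounded pointwise by
$2\sum|v_i|\le2^{t+1}W^2Q_t$, where $Q_t$ is a probability measure not depending on
$\eta$. Its $\ell^1$ error has mean at most $2^{-t}$. On the event
$B_t=\{\PP(\xi|\eta)>2^{t+2}W^2Q_t(\xi)\}$, the pointwise error is at least
$\frac12\PP(\xi|\eta)$. Hence $\PP(B_t)\le2^{1-t}$.

Let $\tau$ be the first $t$ for which $B_t$ fails, so that $\EE\tau\le3$. With
$Q=\sum_t2^{-t}Q_t$,
\[
I(\eta;\xi)\le\EE\log\frac{\PP(\xi|\eta)}{Q(\xi)}\le\EE\log(2^{2\tau+2}W^2)\le2\log W+6 .\qedhere
\]
\end{proof}

\subsection{Perturbations of the kernel}

Let $K$ be any complex matrix indexed by a finite set $E$. Define a complex measure on
subsets $\xi$ of $E$ by
\[
\mu_K(\xi)=(-1)^{|\xi^c|}\det(K-\mathbf 1_{\xi^c}).
\]
If a determinantal process has kernel $K$, this is its law. Given vectors $p_a,q_b$ and
sets of indices $\ba,\bb$ of the same size $k$, put
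\[
\mu_K^{\ba,\bb}(\xi)=(-1)^{|\xi^c|+k}\det
\begin{pmatrix}K-\mathbf 1_{\xi^c}&(p_a)_{a\in\ba}\\ (q_b^T)_{b\in\bb}&0\end{pmatrix}.
\]
When $\mu_K(\xi)\ne0$, this equals
$\mu_K(\xi)\det[q_b^T(K-\mathbf 1_{\xi^c})^{-1}p_a]$. The Cauchy--Binet formula gives,
for any matrix $M$,
\begin{equation}\label{eq:CB}
\mu_{K+\sum M_{ab}p_aq_b^T}=\sum_{|\ba|=|\bb|}\det M_{\ba\bb}\;\mu_K^{\ba,\bb}.
\end{equation}

\begin{lem}\label{lem:N}
There is a function $N\ge1$ on matrices such that:
\begin{enumerate}
\item $N(K)=1$ if $K$ is Hermitian and $0\le K\le1$;
\item $N(K+R)\le N(K)\det(1+4|R|)\le N(K)\,e^{4[R]_1}$, where $|R|=(R^*R)^{1/2}$;
\item $\|\mu_K^{\ba,\bb}\|_1\le4^{|\ba|}N(K)$ if the $p_a,q_b$ are unit vectors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_x,c_x^*$, $x\in E$, be fermionic annihilation and creation operators. Define a
linear functional on the even part of the algebra they generate by
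\[
\langle c^*_{x_1}\cdots c^*_{x_k}c_{y_l}\cdots c_{y_1}\rangle_K=\delta_{kl}\det K(x_i,y_j),
\]
and let $N(K)$ be its norm. For $0\le K\le1$ it is a quasi-free state
\cite[Section 5.2]{BR}, which proves point 1. Its restriction to functions of the
projections $c_x^*c_x$ is $\mu_K$.

Put $c(p)=\sum p_xc_x$ and $c^*(q)=\sum q_yc_y^*$. These have norms $\|p\|_2$ and
$\|q\|_2$. So the map $\partial_{p,q}O=\{c^*(q),[c(p),O]\}$ has norm at most
$4\|p\|_2\|q\|_2$. It sends the monomial above to the sum over $i,j$ of
$(-1)^{i+j}p_{x_i}q_{y_j}$ times the monomial with $c_{x_i}^*$ and $c_{y_j}$ removed.
By the cofactor expansion,
\[
\langle O\rangle_{K+pq^T}=\langle O+\partial_{p,q}O\rangle_K .
\]
Iterating along a singular value decomposition of $R$ proves point 2. For point 3,
relabel so that $\ba=\bb=\{1,\dots,k\}$. By (\ref{eq:CB}), $\mu_K^{\ba,\bb}$ is the
coefficient of $t_1\cdots t_k$ in $\mu_{K+\sum t_ap_aq_a^T}$. It is therefore a
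restriction of
$\langle\partial_{p_1,q_1}\cdots\partial_{p_k,q_k}(\cdot)\rangle_K$.
\end{proof}

\subsection{Separation of scales}

We return to the kernel $K$ of the contour.

\begin{prop}\label{prop:scales}
Let $E_1,E_2$ be as in point 3 of Lemma \ref{lem:schatten}. Suppose that
$[K-K^0]_1\le\Lambda$ on $E_1\cup E_2$, with $\Lambda\ge4$. Then the mutual information
between the configurations on $E_1$ and on $E_2$ is at most $C\sqrt\Lambda$.
\end{prop}

\begin{proof}
Let $K'=K_{E_1E_1}\oplus K_{E_2E_2}$. By Lemma \ref{lem:N}, $N(K')\le e^{4\Lambda}$.
Singular value decompositions of the two remaining blocks give
$K=K'+\sum_a\alpha_ap_aq_a^T$ on $E_1\cup E_2$, with $\sum\alpha_a^s\le C/s$. Expand
$\mu_K$ by (\ref{eq:CB}).

Each $p_a$ and each $q_a$ is supported either in $E_1$ or in $E_2$. After a permutation
of rows and columns, the matrix defining $\mu_{K'}^{\ba,\ba}$ thus splits into one block
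for $E_1$ and one for $E_2$. So $\mu_{K'}^{\ba,\ba}$ vanishes or is the product of a
function of each configuration. Lemmas \ref{lem:rank} and \ref{lem:N} bound the mutual
information by
\[
2\log\Big(e^{4s\Lambda}\prod_a\big(1+(4\alpha_a)^s\big)\Big)+6\le8s\Lambda+C/s .
\]
Take $s=\Lambda^{-1/2}$.
\end{proof}

\section{Logarithmic potential of a side}\label{sec:suff}

In this section $\eta\subset J$ is the configuration on one side, and $\xi$ is the
configuration on the set $E$ of all other sites. Let
\[
Q_\eta(z)=\prod_{x\in\eta}(z-x).
\]
Let $\Gamma\subset\CC$ be the positively oriented rhombus with two opposite vertices at
$\frac12$ and $n+\frac12$, and with a small fixed half-angle $\vartheta$ at these
vertices. Our aim is the following estimate.

\begin{prop}\label{prop:suff}
Let $0<\eps\le\frac12$. Let $\Theta$ be a function of $\eta$ such that
$|Q_\eta/Q_{\eta'}-1|\le\eps$ on $\Gamma$ whenever $\Theta(\eta)=\Theta(\eta')$. Then for
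$0<s\le\frac12$,
\[
I(\eta;\xi\,|\,\Theta)\le C\Big(s+\frac{\eps^{s/2}}{s}\Big)\ell+6 .
\]
\end{prop}

\subsection{Conditional kernel}

On $J$ we have $0<S<1$ strictly, so every $\eta$ has positive probability. Hence the
symmetric matrix $G_\eta=(S-\mathbf 1_{J\setminus\eta})^{-1}$ exists. By the Schur
complement formula, the law of $\xi$ given $\eta$ is $\mu_{K^\eta}$, where
\[
K^\eta=K_{EE}-K_{EJ}G_\eta K_{JE}.
\]
On $\mathcal H=L^2(\Gamma,|dz|;\CC^2)$, consider the bilinear form
$\omega(\phi,\psi)=\oint_\Gamma(\phi_1\psi_2-\phi_2\psi_1)\,dz$, which has norm $1$.
Define $\mathcal C:\CC^J\to\mathcal H$ and $\mathcal E:\mathcal H\to\CC^J$ by
\[
\mathcal Cg(z)=\frac1{2\pi i}\sum_{x\in J}\frac{g(x)}{z-x}\binom{e^{-i\theta x}}{e^{i\theta x}},
\qquad g^T\mathcal E\phi=\omega(\phi,\mathcal Cg).
\]
If $\phi$ is entire, then
$\mathcal E\phi(x)=e^{i\theta x}\phi_1(x)-e^{-i\theta x}\phi_2(x)$. By Lemma
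\ref{lem:analytic},
\[
K_{JE}=\mathcal E\mathcal A,\qquad K_{EJ}^T=\mathcal E\mathcal B,
\]
where $\mathcal A,\mathcal B:\CC^E\to\mathcal H$ take values in entire functions.

Cover $\Gamma$ by $O(\ell)$ discs centred on $\Gamma$, of radius
$c\,(1+\text{distance from the centre to }\{\frac12,n+\frac12\})$. If $\vartheta$ and
then $c$ are small, Lemma \ref{lem:analytic} applies on the doubled discs, and these stay
away from $J$ by at least their radius. Point 1 of Lemma \ref{lem:schatten} gives
\begin{equation}\label{eq:four}
[\mathcal A]_s+[\mathcal B]_s+[\mathcal C]_s+[\mathcal E]_s\le C\ell/s .
\end{equation}
Set
\[
\mathcal N_\eta=1-\mathcal CG_\eta\mathcal E,\qquad
Z_\eta=\det(1+|\mathcal CG_\eta\mathcal E|)+N(K^\eta).
\]
Every exterior power of $\mathcal N_\eta$ has norm at most $Z_\eta$.

\begin{lem}\label{lem:Z}
We have $\EE Z_\eta\le e^{C\ell}$.
\end{lem}

\begin{proof}
Let $R$ be an operator defined on $\CC^J$, and $R'$ an operator with values in $\CC^J$.
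Denote their singular values by $\beta_b$ and $\alpha_a$, and write
$\alpha_\ba=\prod_{a\in\ba}\alpha_a$. Expanding the exterior powers in singular vectors,
we find unit vectors $p_a,q_b$, independent of $\eta$, such that
\[
\det(1+|RG_\eta R'|)=\sum_k\big[\textstyle\bigwedge^k(RG_\eta R')\big]_1
\le\displaystyle\sum_{|\ba|=|\bb|}\alpha_\ba\beta_\bb\,
\big|\det[q_b^TG_\eta p_a]_{b\in\bb,a\in\ba}\big| .
\]
The last factor has expectation $\|\mu_S^{\ba,\bb}\|_1\le4^{|\ba|}$. Therefore
\[
\EE\det(1+|RG_\eta R'|)\le e^{2[R]_1+2[R']_1}.
\]
Apply this to $(\mathcal C,\mathcal E)$ and to $(4K_{EJ},K_{JE})$. Then use
(\ref{eq:four}), point 2 of Lemma \ref{lem:schatten}, and points 1 and 2 of Lemma
\ref{lem:N}.
\end{proof}

\subsection{Comparison of two configurations}

The next proof uses the discrete Riemann--Hilbert description of resolvents of
integrable kernels \cite{Bor}. Multiplication by a ratio of polynomials plays the same
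role as in the comparison of Palm measures in \cite{Buf}.

\begin{lem}\label{lem:RH}
Suppose that $|Q_\eta/Q_{\eta'}-1|\le\eps\le\frac12$ on $\Gamma$. There is an operator
$D$ on $\mathcal H$, with $\|D\|\le C\eps$, such that for all entire $\phi,\psi$,
\[
(\mathcal E\psi)^T(G_\eta-G_{\eta'})\,\mathcal E\phi
=\omega(\mathcal N_\eta\psi,\,D\,\mathcal N_{\eta'}\phi).
\]
\end{lem}

\begin{proof}
Let
\[
U(z)=\begin{pmatrix}e^{i\theta z}&-e^{-i\theta z}\\ e^{i\theta z}&-e^{i(2\pi-\theta)z}\end{pmatrix},
\qquad\det U(z)=1-e^{2\pi iz}.
\]
Let $\mathcal W_\eta$ be the set of $\Phi\in\mathcal H$ such that $U\Phi$ extends
holomorphically to a neighbourhood of the closed rhombus, with first component vanishing
on $\eta$ and second component vanishing on $J\setminus\eta$. We check three facts.

\emph{The form $\omega$ vanishes on $\mathcal W_\eta$.} For
$\Phi,\Psi\in\mathcal W_\eta$, the function
$\det(U\Phi,U\Psi)=(1-e^{2\pi iz})\det(\Phi,\Psi)$ vanishes on $J$. The only integers in
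the rhombus are those of $J$, so $\det(\Phi,\Psi)$ is holomorphic there.

\emph{If $\phi$ is entire, then $\mathcal N_\eta\phi\in\mathcal W_\eta$.} For
$g\in\CC^J$, the function $U\mathcal Cg$ is entire, and its components on $J$ are $Sg$
and $Sg-g$. Both components of $U\phi$ equal $\mathcal E\phi$ on $J$. Take
$g=G_\eta\mathcal E\phi$, so that $\mathcal E\phi=Sg-\mathbf 1_{J\setminus\eta}\,g$. The
components of $U(\phi-\mathcal Cg)$ on $J$ are then $-\mathbf 1_{J\setminus\eta}\,g$ and
$\mathbf 1_\eta\,g$.

\emph{With $R=Q_\eta/Q_{\eta'}$, multiplication by
$U^{-1}\operatorname{diag}(R,1/R)\,U$ maps $\mathcal W_{\eta'}$ into $\mathcal W_\eta$.}
Indeed, $R$ has simple zeros on $\eta\setminus\eta'$ and simple poles on
$\eta'\setminus\eta$.

Call this multiplication operator $1-D$. The entries of
$U^{-1}\operatorname{diag}(1,0)\,U$ have the form $\pm e^{iaz}/(1-e^{2\pi iz})$ with
$0\le a\le2\pi$. They are bounded on $\Gamma$, which stays at distance
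$\frac12\sin\vartheta$ or more from $\ZZ$. Hence $\|D\|\le C\eps$. The three facts give
\[
\omega(\mathcal N_\eta\psi,D\mathcal N_{\eta'}\phi)=\omega(\mathcal N_\eta\psi,\mathcal N_{\eta'}\phi).
\]
Expand the right-hand side. We have $\omega(\psi,\phi)=0$. We also have
$\omega(\mathcal Cg,\mathcal Cg')=0$, because the integrand is holomorphic outside
$\Gamma$ and is $O(z^{-2})$. The two remaining terms are
$(\mathcal E\psi)^TG_\eta\mathcal E\phi$ and $-(\mathcal E\psi)^TG_{\eta'}\mathcal E\phi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}

Condition on a value of $\Theta$, and let $\bar Z=\EE[Z_\eta\,|\,\Theta]$. Choose a
configuration $\eta'$ with this value of $\Theta$ and with $Z_{\eta'}\le\bar Z$. Take
singular value decompositions $\mathcal B=\sum_a\beta_a\psi_ap_a^T$ and
$\mathcal A=\sum_b\alpha_b\phi_bq_b^T$. Lemma \ref{lem:RH} gives
\[
K^\eta=K^{\eta'}+\sum_{a,b}M_{ab}(\eta)\,p_aq_b^T,\qquad
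M_{ab}(\eta)=-\beta_a\alpha_b\,\omega(\mathcal N_\eta\psi_a,D\mathcal N_{\eta'}\phi_b).
\]
A bilinear form of norm at most $C\eps$ induces one of norm at most $(C\eps)^k$ on
$k$-th exterior powers. So for $|\ba|=|\bb|=k$,
\[
|\det M_{\ba\bb}(\eta)|\le(C\eps)^kZ_\eta Z_{\eta'}\,\beta_\ba\alpha_\bb .
\]
By (\ref{eq:CB}), the conditional law of $(\eta,\xi)$ is
\[
\sum_{|\ba|=|\bb|}\Big(\PP(\eta\,|\,\Theta)\det M_{\ba\bb}(\eta)\Big)\,\mu_{K^{\eta'}}^{\ba,\bb}(\xi).
\]
By Lemma \ref{lem:N}, the term $(\ba,\bb)$ has norm at most
$\bar Z^3(C\eps)^k\beta_\ba\alpha_\bb$. The $s$-th powers of these norms sum to at most
\[
\bar Z^{3s}\exp\Big((C\eps)^{s/2}\big([\mathcal A]_s+[\mathcal B]_s\big)\Big).
\]
By Lemma \ref{lem:rank} and (\ref{eq:four}), the mutual information given this value of
$\Theta$ is at most $6s\log\bar Z+C\eps^{s/2}\ell/s+6$. Finally
$\EE\log\bar Z\le C\ell$, by Jensen's inequality and Lemma \ref{lem:Z}. \qed

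\section{Proof of Theorem \ref{thm:info}}\label{sec:proof1}

We replace the configuration on each side by finitely many rounded linear statistics per
scale. Section \ref{sec:coarse} shows that little information is lost, and Section
\ref{sec:gauss} computes the information that remains.

\subsection{Coarse variables}

Fix $\delta,\varrho\in(0,1)$ and a large integer $m$. Let $v$ be an end of a side, and
let $q$ be an integer with $\sqrt\ell\le qm$ and $(q+1)m\le\ell-\sqrt\ell$. The
{\bf block} $\beta=(v,q)$ consists of the sites of the sides ending at $v$ for which
$t_x$, measured from $v$, lies in
\[
I_q=[qm+1,(q+1)m].
\]

\begin{lem}\label{lem:blocks}
The total correlation of the configurations on the blocks is at most
$C(\ell/\sqrt m+\sqrt\ell\,)$.
\end{lem}

\begin{proof}
We use Proposition \ref{prop:scales} together with point 2 of Lemma \ref{lem:schatten}.
Separating the blocks of one end $v$ from all other blocks costs at most $C\sqrt\ell$.
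Let $f(k)$ be the largest total correlation of $k$ consecutive blocks of one end.
Splitting them into an inner half and an outer half gives
\[
f(k)\le f(\lfloor k/2\rfloor)+f(\lceil k/2\rceil)+C\sqrt{km},\qquad f(1)=0 .
\]
Hence $f(k)\le Ck\sqrt m$, and $k\le\ell/m$.
\end{proof}

Let $g_j(t)=(1-|t/\delta-j|)_+$. For a side $\sigma$ meeting the block $\beta=(v,q)$,
define
\[
Y^{\sigma,\beta}=\big(\lfloor X(g_j)/\varrho\rfloor\big)_{j:\ \operatorname{supp}g_j\subset I_q},
\]
where $X$ refers to the half-line from $v$ along $\sigma$. Put
$Y^\sigma=(Y^{\sigma,\beta})_\beta$ and $Y^\beta=(Y^{\sigma,\beta})_\sigma$.

\subsection{Entropy of almost affine functions}

\begin{lem}\label{lem:affine}
Let $u:[0,b]\to\CC$ be a random $C^2$ function. Let $\eps>0$ and $1\le k\le b$, and
suppose that $\EE\int_0^b|u''|\le\eps b/k^2$. There is a discrete variable $\Theta(u)$
such that two functions with the same value of $\Theta$ differ by at most $4\eps$, and
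\[
H(\Theta)\le Cb/k+C\log\Big(2+\eps^{-1}\EE\big(|u(0)|+k|u'(0)|\big)\Big).
\]
\end{lem}

\begin{proof}
Divide $[0,b]$ into intervals $I$ of equal length $k'\in[k,2k]$. Divide each $I$ into
$n_I=1+\lfloor k'\eps^{-1}\int_I|u''|\rfloor$ cells of equal length $h_I$. Then
$h_I\int_I|u''|\le\eps$ and $\sum_I\EE n_I\le Cb/k$.

Let $\Theta$ record the numbers $n_I$, and the values of $u$ at the ends of the cells
rounded to $\eps\ZZ[i]$. The linear interpolation of the rounded values is within
$2\eps$ of $u$, which proves the first claim.

We have $H(n_I)\le C\EE n_I$. Given all the $n_I$, read the rounded values from left to
right. The first two account for the logarithmic term. Inside an interval, second
differences are $O(\eps)$, so each new value has $O(1)$ possibilities. At the right end
of an interval $I$, the last two values determine $u'$ within $C\eps/h_I$. The next value
thus has $O(n_I^2)$ possibilities. All values after the first two therefore contribute at
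most $C\sum_I\EE n_I$.
\end{proof}

\subsection{Information lost by the coarse variables}\label{sec:coarse}

\begin{prop}\label{prop:coarse}
Let $\Delta=\delta+m^{-1/2}+(e^{-\sqrt m}+\varrho)/\delta$, and let $\xi$ be the
configuration on the sides other than $\sigma$. Then
\[
\limsup_{L\to\infty}\frac1\ell\,I(\eta^\sigma;\xi\,|\,Y^\sigma)\longrightarrow0
\qquad\text{as }\Delta\to0 .
\]
\end{prop}

\begin{proof}
Write $\eta=\eta^\sigma$ and $V_\eta(z)=\sum_{x\in J}\tilde\eta_x\log(z-x)$, so that
$Q_\eta/Q_{\eta'}=e^{V_\eta-V_{\eta'}}$. We show that, given $Y^\sigma$, little entropy
is needed to specify $V_\eta$ on $\Gamma$. The four edges of $\Gamma$ are treated alike.
Parametrize one of them by $z=\frac12+\nu^{-1}e^{t+i\vartheta}$, with
$t\le t^*=\ell+O(1)$, and put $u(t)=V_\eta(z)$.

For $t\le t_*=-\sqrt\ell$ we have $|u'(t)|\le Ce^t\ell$, so $u$ varies by $o(1)$ on
$(-\infty,t_*]$. Summation by parts and Lemma \ref{lem:var} give
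$\EE|u(t_*)|\le C\ell^{3/2}$. A direct computation gives
\[
u''(t)=\sum_{x\in J}F(t_x-t)\,\tilde\eta_x,\qquad
F(\tau)=-\frac1{4\sinh^2((\tau-i\vartheta)/2)},
\]
and $F,F',F''$ are bounded by $Ce^{-|\tau|}$.

For Lipschitz $g$, write $\|g\|_I=\sup_I(|g|+|g'|)$. Then
\begin{equation}\label{eq:L2}
\Big\|\sum_{x\in J}g(t_x)\tilde\eta_x\Big\|_{L^2}
\le C\sum_{i\in\ZZ}\|g\|_{[i,i+1]}+C\sqrt\ell\,\|g\|_{[t_n-2,t_n]} .
\end{equation}
To see this, split $g$ by a partition of unity at unit scale. Use the first bound of
Lemma \ref{lem:var} for the pieces supported to the left of $t_n$. For what is left, sum
by parts and use the last bound of that lemma. For $g=F(\cdot-t)$, the first term of
(\ref{eq:L2}) is bounded, and the second has integral $O(\sqrt\ell)$ in $t$.

Call $t$ \emph{good} if $[t-\sqrt m-1,t+\sqrt m+1]$ lies in the interval $I_q$ of some
block. The other points of $[t_*,t^*]$ have measure at most $C\ell/\sqrt m+o(\ell)$.
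Define $\hat u$ by $\hat u(t_*)=\hat u'(t_*)=0$ and
\[
\hat u''(t)=\mathbf 1_{\{t\text{ good}\}}\sum_{|j\delta-t|\le\sqrt m}
F(j\delta-t)\,\varrho\,\lfloor X(g_j)/\varrho\rfloor .
\]
This is a function of $Y^\sigma$. For good $t$, apply (\ref{eq:L2}) to the difference
between $F(\cdot-t)$ and $\sum_{|j\delta-t|\le\sqrt m}F(j\delta-t)g_j$. Its first term is
at most $C(\delta+e^{-\sqrt m}/\delta)$, and rounding adds at most $C\varrho/\delta$.
Therefore, for $L$ large,
\[
\EE\int_{t_*}^{t^*}|u''-\hat u''|\,dt\le C\Delta\ell .
\]

Fix a small $\eps>0$. The proof of Lemma \ref{lem:affine} uses only that the derivative
is absolutely continuous, so the lemma applies to $u-\hat u$, with
$k=c\sqrt{\eps/\Delta}$, once $\Delta$ is small. Doing this on the four edges, we obtain
a function $\Theta$ of $\eta$ with
\[
H(\Theta)\le C\ell\sqrt{\Delta/\eps}+o(\ell),
\]
such that $|V_\eta-V_{\eta'}|\le5\eps$ on $\Gamma$ whenever $\eta$ and $\eta'$ have the
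same value of $(Y^\sigma,\Theta)$. Proposition \ref{prop:suff} applies to this pair, with
$10\eps$ in place of $\eps$. Since
$I(\eta;\xi\,|\,Y^\sigma)\le H(\Theta)+I(\eta;\xi\,|\,Y^\sigma,\Theta)$, we get
\[
\limsup_{L\to\infty}\frac1\ell\,I(\eta;\xi\,|\,Y^\sigma)
\le C\Big(\sqrt{\Delta/\eps}+s+\frac{\eps^{s/2}}s\Big).
\]
Let $\Delta\to0$, then $\eps\to0$, then $s\to0$.
\end{proof}

\subsection{Gaussian computation}\label{sec:gauss}

With the notation of Proposition \ref{prop:clt}, let $I_\gamma(\delta,m)$ be the mutual
information between the vectors $(\mathcal X(g_j))_j$ and $(\mathcal X'(g_j))_j$, where
$j$ runs over the indices with $\operatorname{supp}g_j\subset[1,m]$.

\begin{lem}\label{lem:gauss}
We have $\lim_{\delta\to0}\lim_{m\to\infty}I_\gamma(\delta,m)/m=\iota(\gamma)$.
\end{lem}

\begin{proof}
The two sequences are jointly stationary. On $|k|\le\pi/\delta$, their spectral density
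and cross-spectral density are proportional to
\[
f(k)=\sum_{i\in\ZZ}w(k_i),\qquad f(k)\chi_\delta(k)=\sum_{i\in\ZZ}w(k_i)\chi(k_i),
\]
where $k_i=k+2\pi i/\delta$ and
$w(k)=\big(\frac{\sin(k\delta/2)}{k\delta/2}\big)^4k\coth(\pi k)$. The function $f$ is
continuous and positive. Since $\chi$ decreases with $|k|$, we have
$0\le\chi_\delta\le\chi$. For fixed $k$, the terms with $i\ne0$ sum to $O(\delta^3)$, so
$\chi_\delta\to\chi$ pointwise.

Let $T(\cdot)$ denote Toeplitz matrices, here of size $m/\delta+O(1/\delta)$. Passing to
the sum and the difference of the two vectors gives
\[
I_\gamma(\delta,m)=\log\det T(f)-\tfrac12\log\det T(f(1+\chi_\delta))
-\tfrac12\log\det T(f(1-\chi_\delta)).
\]
By Szeg\H o's theorem \cite{GS}, the logarithm of such a determinant, divided by its
size, tends to the mean of the logarithm of the symbol. So $I_\gamma(\delta,m)/m$ tends
to $-\frac1{4\pi}\int_{-\pi/\delta}^{\pi/\delta}\log(1-\chi_\delta^2)\,dk$. By dominated
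convergence, this tends to $-\frac1{2\pi}\int_0^\infty\log(1-\chi^2)\,dk$ as
$\delta\to0$. For $k>0$,
\[
1-\chi(k)^2=\frac{(1-e^{-2\gamma k})(1-e^{-2(2\pi-\gamma)k})}{(1+e^{-2\pi k})^2}.
\]
Since $\int_0^\infty\log(1-e^{-2ak})\,dk=-\frac{\pi^2}{12a}$ and
$\int_0^\infty\log(1+e^{-2\pi k})\,dk=\frac\pi{24}$, the limit is $\iota(\gamma)$.
\end{proof}

\subsection{End of the proof}

Replace the variables $\eta^\sigma$ by $Y^\sigma$ one at a time. Each replacement lowers
the total correlation by the mutual information, given $Y^\sigma$, between $\eta^\sigma$
and the other current variables. These are functions of $\xi$. Hence
\begin{equation}\label{eq:replace}
0\le\T\big((\eta^\sigma)_\sigma\big)-\T\big((Y^\sigma)_\sigma\big)
\le\sum_\sigma I(\eta^\sigma;\xi\,|\,Y^\sigma).
\end{equation}
Next, group the variables $Y^{\sigma,\beta}$ first by sides and then by blocks. This gives
two expressions for their total correlation:
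\[
\T\big((Y^\sigma)_\sigma\big)+\sum_\sigma\T\big((Y^{\sigma,\beta})_\beta\big)
=\T\big((Y^\beta)_\beta\big)+\sum_\beta\T\big((Y^{\sigma,\beta})_\sigma\big).
\]
By Lemma \ref{lem:blocks}, it follows that
\begin{equation}\label{eq:group}
\Big|\T\big((Y^\sigma)_\sigma\big)-\sum_\beta\T\big((Y^{\sigma,\beta})_\sigma\big)\Big|
\le C\big(\ell/\sqrt m+\sqrt\ell\,\big).
\end{equation}

If $v$ is not a corner, the blocks $(v,q)$ contribute nothing to the sum. Suppose that
$v$ is a corner between $\sigma$ and $\sigma'$. It has $(1+o(1))\,\ell/m$ blocks, each
contributing $I(Y^{\sigma,\beta};Y^{\sigma',\beta})$. By translation invariance, this
number depends on $q$ but not on $L$.

Take $1/\delta$ to be an integer. By Proposition \ref{prop:clt}, as $q\to\infty$ the pair
$(Y^{\sigma,\beta},Y^{\sigma',\beta})$ converges in law to the rounded version of the
Gaussian pair of Section \ref{sec:gauss}. These vectors are integer valued, of fixed
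dimension, and have bounded second moments by Lemma \ref{lem:var}. So their entropies
converge too. Let $I_{\gamma_v}(\delta,m,\varrho)$ be the limiting mutual information. As
$\varrho\to0$ along powers of $2$, it increases to $I_{\gamma_v}(\delta,m)$.

By (\ref{eq:replace}), (\ref{eq:group}) and Proposition \ref{prop:coarse},
\[
\limsup_{L\to\infty}\Big|\frac1\ell\,\T\big((\eta^\sigma)_\sigma\big)
-\sum_v\frac{I_{\gamma_v}(\delta,m,\varrho)}m\Big|\longrightarrow0
\qquad\text{as }\Delta\to0 .
\]
Let $\varrho\to0$, then $m\to\infty$, then $\delta\to0$. Lemma \ref{lem:gauss} gives
Theorem \ref{thm:info}. \qed

\section{Proof of Theorem \ref{thm:FM}}\label{sec:proof2}

We first reduce the entanglement entropy to a Shannon entropy, following
\cite{FuM,SFMP}. We then compute the entropy of a single side.

\begin{lem}\label{lem:schmidt}
We have $\mathcal S(L\Omega)=H\big((\eta^\sigma)_\sigma\big)+O(1)$.
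\end{lem}

\begin{proof}
In case (H), let $\zeta$ be the set of dimers crossing the boundary. In case (S), let
$\zeta$ be the set of boundary vertices matched inside the region. Each of $\mathsf a$
and $\mathsf b$ determines $\zeta$. By the Gibbs property,
$\mu(\mathsf a\,|\,\mathsf b)=\mu(\mathsf a\,|\,\zeta)$. The unit vectors
$\Psi_\zeta=\sqrt{\mu(\cdot\,|\,\zeta)}$ have disjoint supports, and
$\rho_{L\Omega}=\sum_\zeta\PP(\zeta)\Psi_\zeta\Psi_\zeta^T$. Hence
$\mathcal S(L\Omega)=H(\zeta)$. Finally, $\zeta$ carries the same data as
$(\eta^\sigma)_\sigma$, together with one bit per corner in case (S).
\end{proof}

\begin{lem}\label{lem:side}
The entropy of $n$ consecutive sites of a side is
$H_n=n\,\mathfrak h(\theta)+\frac18\log n+o(\log n)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:info} to two collinear sides of one step each, meeting at the
angle $\pi$. Adding or deleting a site changes an entropy by at most $\log2$, so
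\[
D_n:=2H_n-H_{2n}=\tfrac18\log n+o(\log n).
\]
Now $H_n/n-H_{2n}/(2n)=D_n/(2n)$ and $H_n/n\to\mathfrak h(\theta)$. Summing along
$n,2n,4n,\dots$ gives
\[
H_n-n\,\mathfrak h(\theta)=\sum_{k\ge0}2^{-k-1}D_{2^kn}=\tfrac18\log n+o(\log n).\qedhere
\]
\end{proof}

The boundary of $\Omega$ has as many sides as corners. By Lemmas \ref{lem:schmidt} and
\ref{lem:side} and Theorem \ref{thm:info},
\[
\mathcal S(L\Omega)=L\sum_\sigma\frac{|\sigma|}{\nu_\sigma}\,\mathfrak h(\theta_\sigma)
+\sum_v\Big(\frac18-\iota(\gamma_v)\Big)\log L+o(\log L).
\]
Theorem \ref{thm:FM} follows, because
\[
\frac18-\iota(\gamma)=\frac1{24}\Big(2-\frac{2\pi^2}{\gamma(2\pi-\gamma)}\Big)
=-\frac{(\pi-\gamma)^2}{12\,\gamma(2\pi-\gamma)} .
\]
\qed

\end{document}
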